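\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[a4paper,margin=2.5cm]{geometry}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\begin{document}

\title{Minimum Enclosing Ball of a Stable Instance:\\ A Short Proof of the Sub-linear Time Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A point set in $\mathbb{R}^d$ is stable if deleting a $\beta$ fraction of its points cannot shrink the radius of its Minimum Enclosing Ball (MEB) by more than an $\epsilon$ fraction. Ding proved that such a set admits a $(1+O(\sqrt{\epsilon}))$-approximate MEB computable from a sample whose size depends on neither the number of points nor the dimension. We give a half-page proof of this theorem, with a smaller approximation ratio and a smaller running time. It uses one identity for squared distances, a geometric series, and a union bound. The center repeatedly takes a fixed step toward the farthest point of a fresh sample, and the smallest of these farthest distances determines the radius. There is no core-set, no MEB subroutine, and no search for the radius. A slightly longer argument reduces the sample size to $O\big(\frac{1}{\beta}(\frac{1}{\epsilon}+\log\frac{1}{\eta})\big)$, where $\eta$ is the failure probability.
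\end{abstract}

\section{Introduction}
\label{sec-intro}

The {\em Minimum Enclosing Ball (MEB)} of a set $P$ of $n$ points in $\mathbb{R}^d$ is the smallest ball containing $P$. A single unread point can change this ball completely, so in the worst case a small random sample says little about it. Ding~\cite{Ding19} showed that sampling does succeed on {\em $\beta$-stable} instances, those whose radius drops by at most an $\epsilon$ fraction when up to $\beta n$ points are deleted. His main theorem~\cite[Theorem~5]{Ding19} states that, with probability $1-\eta$, one can find a ball that covers {\em all} of $P$ and has approximation ratio
\begin{equation}
\label{for-ding}
\frac{(1+x_1)(1+x_2)}{1+\epsilon},\qquad x_1=\frac{8\epsilon}{1-\epsilon},\quad x_2=(4+4\sqrt{2})\sqrt{\frac{\epsilon}{1-\epsilon}},
\end{equation}
in time $\tilde{O}\big((\frac{1}{\epsilon\beta}+\frac{1}{\epsilon^4})d\big)$, from a sample of size independent of $n$ and $d$. The values of $x_1$ and $x_2$ are taken from his proof, and $\tilde{O}$ hides logarithms of $\frac{1}{\epsilon}$, $\frac{1}{1-\epsilon}$ and $\frac{1}{\eta}$.

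That proof has five parts: a convergence analysis of core-sets with inexact centers, a geometric theorem locating the center of any nearly optimal ball, a rough estimate of the radius, a randomized oracle that tests a guessed radius, and a binary search over the guesses. In this paper we reach the same conclusion without any of them.

\subsection{Our Main Ideas and Results}
\label{sec-overview}

\begin{theorem}
\label{the-main}
Let $\epsilon,\beta,\eta\in(0,1)$, and let $P\subset\mathbb{R}^d$ be $\beta$-stable. With probability at least $1-\eta$, Algorithm~\ref{alg-one} returns a $\lambda$-approximate MEB of $P$, where
\begin{equation}
\label{for-lambda}
\lambda=\frac{(1+\sqrt{\epsilon})^2}{1-\epsilon}.
\end{equation}
It samples $O\big(\frac{1}{\epsilon\beta}\log\frac{2}{\epsilon}\log\frac{2}{\epsilon\eta}\big)$ points and spends $O(d)$ time on each.
\end{theorem}

This contains Ding's guarantee for every $\epsilon\in(0,1)$. The time is $\tilde{O}(\frac{d}{\epsilon\beta})$, and the ratio (\ref{for-ding}) equals $\frac{1+7\epsilon}{1+\epsilon}\cdot\frac{1+x_2}{1-\epsilon}>\frac{1+3\sqrt{\epsilon}}{1-\epsilon}>\lambda$. We attain the guarantee with a different algorithm, and the change of algorithm is what shortens the proof.

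The idea is as follows. Let $o$ and $R$ be the optimal center and radius. If a center $c$ keeps taking small steps toward input points at distance at least $\rho$, then $R^2-\|c-o\|^2$ rises to about $\rho^2$ or more. This one inequality shows both that $\rho$ cannot much exceed $R$, and that $c$ is near $o$ whenever $\rho$ is near $R$. Stability ensures that every fresh sample is likely to contain a point at distance nearly $R$. The steps do not depend on $\rho$, so we can read $\rho$ off at the end instead of guessing it.

The proof of Theorem~\ref{the-main} consists of identity (\ref{for-id}), Lemma~\ref{lem-far}, and Section~\ref{sec-one}, and it uses no outside result. We add two supplements that it does not need. Theorem~\ref{the-center} derives Ding's geometric theorem, with its original constant, from the same identity. Theorem~\ref{the-two} removes the factors $\log\frac{2}{\epsilon}$ from the sample size. We do not treat the separate result of~\cite{Ding19} on outliers.

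\subsection{Related Work}
\label{sec-related}

The closest work is~\cite{Ding19}, to which we owe the notion of stability, the theorem, and the observation that a sample of a stable instance contains a far point (Lemma~\ref{lem-far} and its use below). The later treatment in~\cite{Ding21,Ding23} still goes through core-sets and the geometric theorem. We know of no simpler earlier proof.

\textbf{Moving the center toward a far point.} B\u{a}doiu and Clarkson~\cite{BC03} used such steps with decreasing step sizes. Panigrahy~\cite{Pan04} measured progress by the distance to the optimal center. Mahpud and Sheffet~\cite{MS22} used a fixed step size and a linear recurrence for the squared distance to that center, as we do. The last two algorithms guess the radius and search over the guesses. Our recurrence keeps the observed distance as a free parameter, which makes the guess unnecessary.

\textbf{Frank--Wolfe methods and duality.} Inequality (\ref{for-upper}) below is a form of weak duality for MEB, which underlies the Frank--Wolfe analyses of Y\i ld\i r\i m~\cite{Yil08} and Clarkson~\cite{Cla10}. The update in Section~\ref{sec-two} is Y\i ld\i r\i m's line search step, and the recurrence used there is standard for these methods. Giliberti {\em et al.}~\cite{GHM26} recently used inequalities of the same form for streaming and dynamic MEB. Their Lemma~2.1, applied twice, gives another route to Theorem~\ref{the-center}, through the optimality conditions of MEB.

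\textbf{Sampling.} Taking the farthest point of a random batch is a well-known speed-up in SVM training~\cite{TKC05,FNGLS12}. Without stability, Alon {\em et al.}~\cite{ADPR03} test clusterability from a sample while allowing some points to stay uncovered, and Clarkson {\em et al.}~\cite{CHW12} approximate the MEB in time that is sub-linear in $nd$ but still grows with $n$.

\section{Definitions and Preliminaries}
\label{sec-pre}

We write $\mathbb{B}(c,r)$ for the closed Euclidean ball with center $c$ and radius $r$, and $Rad(Q)$ for the radius of the MEB of a finite set $Q$. Throughout, $P$ has $n$ points and its MEB is $\mathbb{B}(o,R)$. Neither $o$ nor $R$ is known to the algorithms. A {\em $\lambda$-approximate MEB} is a ball of radius at most $\lambda R$ that contains $P$. Samples are drawn from $P$ uniformly and independently, and arithmetic operations have unit cost. We fix $\epsilon\in(0,1)$ and write $\beta$ for the parameter called $\beta_\epsilon$ in~\cite{Ding19}.

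\begin{definition}[$\beta$-stable~\cite{Ding19}]
\label{def-stable}
For $\beta\in(0,1)$, the set $P$ is $\beta$-stable if every subset $P'$ of at least $(1-\beta)n$ points satisfies $Rad(P')\geq(1-\epsilon)R$.
\end{definition}

For all $x,y,w\in\mathbb{R}^d$ and $\alpha\in[0,1]$,
\begin{equation}
\label{for-id}
\|(1-\alpha)x+\alpha y-w\|^2=(1-\alpha)\|x-w\|^2+\alpha\|y-w\|^2-\alpha(1-\alpha)\|x-y\|^2 .
\end{equation}
To check this, translate $w$ to the origin. Both sides then expand to $(1-\alpha)^2\|x\|^2+2\alpha(1-\alpha)\langle x,y\rangle+\alpha^2\|y\|^2$.

\section{Implication of the Stability Property}
\label{sec-stable}

Stability enters our proofs only through the next lemma.

\begin{lemma}
\label{lem-far}
If $P$ is $\beta$-stable and $x\in\mathbb{R}^d$, then more than $\beta n$ points of $P$ are at distance at least $(1-\epsilon)R$ from $x$.
\end{lemma}
\begin{proof}
Otherwise at least $(1-\beta)n$ points are at distance less than $(1-\epsilon)R$ from $x$. They form a finite set of radius less than $(1-\epsilon)R$, contrary to Definition~\ref{def-stable}.
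\qed\end{proof}

Ding's geometric theorem now follows in a few lines. We will not use it later.

\begin{theorem}[{\cite[Theorem~2]{Ding19}}]
\label{the-center}
Let $P$ be $\beta$-stable with $R>0$. If a ball $\mathbb{B}(\tilde{o},r)$ with $r\leq(1+\epsilon)R$ contains at least $(1-\beta)n$ points of $P$, then $\|\tilde{o}-o\|<(2+\sqrt{2})\sqrt{\epsilon}\,R$.
\end{theorem}
\begin{proof}
Let $\alpha=\sqrt{2}-1$. The ball misses at most $\beta n$ points, so by Lemma~\ref{lem-far} it contains some $p\in P$ at distance at least $(1-\epsilon)R$ from $(1-\alpha)o+\alpha\tilde{o}$. By (\ref{for-id}) with $w=p$,
\[
(1-\epsilon)^2R^2\leq(1-\alpha)R^2+\alpha(1+\epsilon)^2R^2-\alpha(1-\alpha)\|\tilde{o}-o\|^2 .
\]
Rearranging gives $\|\tilde{o}-o\|^2/R^2\leq\frac{2\epsilon-\epsilon^2}{\alpha}+\frac{4\epsilon}{1-\alpha}<(2+\sqrt{2})^2\epsilon$.
\qed\end{proof}

\section{Sub-linear Time Algorithms for MEB}
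\label{sec-sub}

The first algorithm has the shorter analysis and proves the main theorem. The second one uses fewer samples. In both, $\lambda$ is the number defined in (\ref{for-lambda}).

\subsection{The First Sampling Algorithm}
\label{sec-one}

\begin{algorithm}[H]
\caption{Fixed steps toward far samples}
\label{alg-one}
\begin{algorithmic}[1]
\REQUIRE A $\beta$-stable set $P$ and the parameters $\epsilon,\beta,\eta\in(0,1)$.
\STATE Set $\alpha=\frac{\epsilon}{1+\epsilon}$, $z=1+\lceil\log_{1+\epsilon}\frac{1}{\epsilon}\rceil$ and $m=\lceil\frac{1}{\beta}\ln\frac{z}{\eta}\rceil$. Take any $c_0\in P$.
\STATE For $i=1,\dots,z$: sample $m$ new points, let $q_i$ be the one farthest from $c_{i-1}$, and set
\[c_i=(1-\alpha)c_{i-1}+\alpha q_i .\]
\STATE Set $c=c_z$, $\rho=\min_i\|q_i-c_{i-1}\|$ and $r=\frac{\rho}{1+\epsilon}$. Return $\mathbb{B}(c,\lambda r)$.
\end{algorithmic}
\end{algorithm}

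\begin{proof}[\textbf{of Theorem~\ref{the-main}}]
We bound $r$ from above and from below, and then compare the two bounds.

\smallskip\noindent
\textbf{Upper bound.} Fix any run, and let $\Phi_i=R^2-\|c_i-o\|^2$. Since $\|q_i-o\|\leq R$ and $\|q_i-c_{i-1}\|\geq\rho$, identity (\ref{for-id}) with $w=o$ gives
\[
\Phi_i\geq(1-\alpha)\Phi_{i-1}+\alpha(1-\alpha)\rho^2 .
\]
We have $\Phi_0\geq0$ because $c_0\in P$, and $(1-\alpha)^z=(1+\epsilon)^{-z}\leq\alpha$ by the choice of $z$. Summing the geometric series, $\Phi_z\geq\big(1-(1-\alpha)^z\big)(1-\alpha)\rho^2\geq(1-\alpha)^2\rho^2=r^2$. That is,
\begin{equation}
\label{for-upper}
\|c-o\|^2+r^2\leq R^2 .
\end{equation}

\noindent
\textbf{Lower bound.} The $i$-th batch is independent of $c_{i-1}$. By Lemma~\ref{lem-far}, the event $\|q_i-c_{i-1}\|<(1-\epsilon)R$ therefore has probability at most $(1-\beta)^m\leq\eta/z$. By the union bound, with probability at least $1-\eta$ we have $\rho\geq(1-\epsilon)R$, that is,
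\begin{equation}
\label{for-lower}
R\leq\frac{1+\epsilon}{1-\epsilon}\,r .
\end{equation}

\noindent
\textbf{The returned ball.} By (\ref{for-upper}), its radius $\lambda r$ is at most $\lambda R$. By (\ref{for-upper}) and (\ref{for-lower}), every $p\in P$ satisfies
\[
\|p-c\|\leq R+\|c-o\|\leq R+\sqrt{R^2-r^2}\leq\frac{1+\epsilon}{1-\epsilon}\,r+\frac{2\sqrt{\epsilon}}{1-\epsilon}\,r=\lambda r .
\]

\noindent
\textbf{Running time.} There are $zm$ samples, each handled in $O(d)$ time. Since $\ln(1+\epsilon)\geq\epsilon/2$, we have $z=O(\frac{1}{\epsilon}\log\frac{2}{\epsilon})$ and $m=O(\frac{1}{\beta}\log\frac{2}{\epsilon\eta})$.
\qed\end{proof}

\subsection{The Second Sampling Algorithm}
\label{sec-two}

The two logarithmic factors above come from the fixed step size and from the union bound. We can avoid both costs by maintaining (\ref{for-upper}) after every single sample, with the step size that makes $r$ largest.

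\begin{algorithm}[H]
\caption{One sample at a time}
\label{alg-two}
\begin{algorithmic}[1]
\REQUIRE A $\beta$-stable set $P$ and the parameters $\epsilon,\beta,\eta\in(0,1)$.
\STATE Set $m=\lceil\frac{2}{\beta}(\frac{2}{\epsilon}+\ln\frac{1}{\eta})\rceil$ and $r=0$. Take any $c\in P$.
\STATE Repeat $m$ times: sample a point $q$ and let $D=\|q-c\|$. If $D>r$, set
\[
\alpha=\frac{D^2-r^2}{2D^2},\qquad c\leftarrow(1-\alpha)c+\alpha q,\qquad r\leftarrow\frac{D^2+r^2}{2D}.
\]
\STATE Return $\mathbb{B}(c,\lambda r)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{the-two}
If $P$ is $\beta$-stable, then with probability at least $1-\eta$, Algorithm~\ref{alg-two} returns a $\lambda$-approximate MEB of $P$. It samples $O\big(\frac{1}{\beta}(\frac{1}{\epsilon}+\log\frac{1}{\eta})\big)$ points and spends $O(d)$ time on each.
\end{theorem}
\begin{proof}
The cost is clear. As in Section~\ref{sec-one}, it suffices to establish (\ref{for-upper}) and (\ref{for-lower}) for the final pair $(c,r)$.

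\smallskip\noindent
\textbf{Upper bound.} Inequality (\ref{for-upper}) holds at the start. If it holds for $(c,r)$, then by (\ref{for-id}) the updated pair $(c',r')$ satisfies
\[
R^2-\|c'-o\|^2\geq(1-\alpha)(r^2+\alpha D^2)=\frac{(D^2+r^2)^2}{4D^2}=r'^2 .
\]

\noindent
\textbf{Lower bound.} Let $\ell=(1-\epsilon)R$, and let $N$ be the number of samples with $D\geq\ell$. By Lemma~\ref{lem-far}, each sample has this property with probability at least $\beta$, conditional on the earlier samples. Hence $E[2^{-N}]\leq(1-\beta/2)^m$, and Markov's inequality gives $\Pr[N<2/\epsilon]\leq2^{2/\epsilon}e^{-\beta m/2}\leq\eta$.

It remains to show that $N<2/\epsilon$ whenever (\ref{for-lower}) fails, that is, whenever the final $r$ is less than $\ell/(1+\epsilon)$. An update increases $r$ by $\frac{1}{2}(D-r)(1-r/D)$. So in such a run the gap $g=1-r/\ell$ starts at $1$, never increases, and stays above $\frac{\epsilon}{1+\epsilon}$. A sample with $D\geq\ell$ causes an update that increases $r$ by at least $\ell g^2/2$. The new gap $g'$ is then at most $g(1-g/2)$, and so $1/g'\geq1/g+1/2$. Therefore $1+N/2<1+1/\epsilon$, as required.
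\qed\end{proof}

\begin{remark}
For constant $\eta$, Algorithm~\ref{alg-two} takes $O(\frac{d}{\epsilon\beta})$ time. It thus also meets the guarantee of Ding's first algorithm~\cite[Theorem~3]{Ding19}, which has ratio $\big(1+(2+\sqrt{2})\sqrt{\epsilon}\big)\frac{1+\epsilon}{1-\epsilon}>\lambda$ and running time $O\big(\frac{d^2}{\epsilon\beta}\log\frac{d}{\beta}+\frac{d}{\epsilon^4}\big)$.
\end{remark}

\end{document}
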